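# Radiating conformally dressed black holes in 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infinite-dimensional family of exact solutions of three-dimensional anti-de Sitter gravity with a conformal scalar field is obtained. The fields are given in closed form by one function of time and angle, which obeys a fourth-order parabolic equation. Its constant solution is the Martínez–Zanelli black hole, while a generic solution has no continuous symmetry. Locally, the family contains every Robinson–Trautman solution with aligned Ricci tensor, nonconstant curvature invariants and positive effective Newton constant. Arbitrary smooth data are shown to have one of three fates, and every initial profile evolves for all time once an additive constant is adjusted. The static black hole of any mass is the end state of an infinite-dimensional set of these spacetimes, with an event horizon of any prescribed finite differentiability. A conserved integral fixes the final mass and entropy. Time reversal gives black hole formation without circular symmetry.

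## I. Introduction

Three-dimensional gravity with a negative cosmological constant has black holes [1] but no gravitational waves. A scalar field supplies a propagating degree of freedom, and Martínez and Zanelli [2] showed that a conformally coupled one can dress a black hole while remaining regular. Their solution is static and circularly symmetric. It has one integration constant, and its entropy is two thirds of the area-law value.

That solution has been extended to include a sextic self-interaction [3] and rotation [4]. Xu [5] found a time-dependent version. Avilés, Maeda and Martínez [6] extended it and showed that it describes circular collapse starting from the massless BTZ geometry. Accelerating solutions were given in [7]. As far as we know, all exact solutions of this theory with nonzero stress tensor found so far have a Killing vector and depend on finitely many parameters.

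The aim of this article is to remove both restrictions. We obtain solutions that depend on an arbitrary function of the angle, characterize them geometrically, and determine their evolution with no smallness assumption on the data.

The action is

$$
I=\int d^3x\sqrt{-g}\left[\frac{R+2l^{-2}}{2\kappa}-\frac12(\nabla\Psi)^2-\frac1{16}R\Psi^2-\lambda\Psi^6\right],
\qquad \mu\equiv\frac1{l^2}-\frac{512\lambda}{\kappa^2}. \tag{1}
$$

The theory of [2] is the case $\lambda=0$. For $\mu>0$ and $B>0$, the static black hole [2,3] reads, in retarded time,

$$
ds^2=-F_0\,dt^2-2\,dt\,dr+r^2d\theta^2,\qquad
F_0=\frac{r^2}{l^2}-\mu\left(3B^2+\frac{2B^3}{r}\right),\qquad
\Psi^2=\frac{8B}{\kappa(r+B)}. \tag{2}
$$

Our model is the four-dimensional Robinson–Trautman family [8]. It is governed by the Calabi flow [9], relaxes to a static black hole [10], and extends across the horizon with finite differentiability [11]. Four-dimensional versions with scalar fields are studied in [12]. In three dimensions, the Robinson–Trautman metrics with pure radiation or gyratons were found in [13], and related radiating solutions exist in massive gravity [14]. Saa [15] recently postulated a fourth-order flow for a three-dimensional null-fluid metric and studied it numerically. The flow found below is a different one, and it is imposed by the field equations.

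## II. Black hole solutions

The equations of motion are $G_{\mu\nu}-l^{-2}g_{\mu\nu}=\kappa T_{\mu\nu}$ and $\Box\Psi-\frac18R\Psi=6\lambda\Psi^5$, with

$$
T_{\mu\nu}=\nabla_\mu\Psi\nabla_\nu\Psi-g_{\mu\nu}\left[\tfrac12(\nabla\Psi)^2+\lambda\Psi^6\right]
+\tfrac18\left[g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu+G_{\mu\nu}\right]\Psi^2 . \tag{3}
$$

The scalar equation makes $T_{\mu\nu}$ conserved and traceless. Put $u=8/(\kappa\Psi^2)$. The traceless part of $\kappa T_{\mu\nu}$ is that of $u^{-2}\nabla_\mu\nabla_\nu u+u^{-1}R_{\mu\nu}$, so the system is equivalent to

$$
R=-6l^{-2}, \tag{4}
$$

$$
4u\,\Box u-6(\nabla u)^2+u^2R=6(\mu-l^{-2}), \tag{5}
$$

$$
Z_{\mu\nu}\equiv\left[u(u-1)R_{\mu\nu}-\nabla_\mu\nabla_\nu u\right]^{\rm traceless}=0. \tag{6}
$$

When (4) and (5) hold, $u^{-2}Z_{\mu\nu}=G_{\mu\nu}-l^{-2}g_{\mu\nu}-\kappa T_{\mu\nu}$, and this tensor is divergence-free.

We assume no symmetry. Instead we require three properties, all of which hold for (2):

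- **(a)** Spacetime is foliated by expanding null surfaces whose normal is an eigenvector of the Ricci tensor.
- **(b)** $R_{\mu\nu}R^{\mu\nu}$ differs from its anti-de Sitter value $12l^{-4}$.
- **(c)** $0<\kappa\Psi^2<8$, so that the effective Newton constant is positive.

Let $v$ label the null surfaces, $x$ their generators, and $r$ an affine parameter, as in [13]. Then

$$
ds^2=-F\,dv^2+2\,dv\,(dr+\nu\,dx)+\rho^2dx^2. \tag{7}
$$

We use the frame

$$
e_0=\partial_r,\qquad e_1=\partial_v+\tfrac12F\partial_r,\qquad e_2=\rho^{-1}(\partial_x-\nu\partial_r), \tag{8}
$$

whose nonzero products are $g_{01}=g_{22}=1$. Condition (a) says that $R_{00}=R_{02}=0$ and $\rho_r\neq0$.

Since $R_{00}=-\rho_{rr}/\rho$, a shift of $r$ gives $\rho=r\,a(v,x)$. Reversing $(v,r)$ if necessary, we take $r>0$ and $a>0$. Then $R_{02}=\frac12\partial_r(\nu_r/ra)$, so $\nu$ is the sum of an $r$-independent term and a term proportional to $r^2$. The latter is removed by a $v$-dependent change of $x$, which leaves $\nu=\nu(v,x)$.

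Define $D=a^{-1}\partial_x$, $\Theta=a_v/a$, $\sigma=\Theta+F/2r$ and $\chi=-\nu_v/ra-\frac12e_2(F)$. The frame is parallel along $e_0$, and

$$
\begin{aligned}
&\nabla_1e_0=-\tfrac12F_re_0,&&\nabla_1e_1=\tfrac12F_re_1-\chi e_2,&&\nabla_1e_2=\chi e_0,\\
&\nabla_2e_0=e_2/r,&&\nabla_2e_1=\sigma e_2,&&\nabla_2e_2=-\sigma e_0-e_1/r .
\end{aligned} \tag{9}
$$

These relations give the Hessian $u_{;ab}=e_a(e_bu)-(\nabla_ae_b)u$ and the remaining Ricci components,

$$
\begin{aligned}
&R_{22}=-\frac{F_r+2\Theta}{r},&&R_{01}=\tfrac12(R_{22}-F_{rr}),\\
&R_{12}=\chi_r,&&R_{11}=\tfrac12\sigma F_r-\sigma^2-e_1(\sigma)-e_2(\chi).
\end{aligned} \tag{10}
$$

Equation (4) integrates to

$$
F=\frac{r^2}{l^2}-2\Theta r-m-\frac br, \tag{11}
$$

where $m$ and $b$ depend on $(v,x)$. It follows that

$$
R_{01}=-\frac2{l^2}+\frac b{2r^3},\qquad R_{22}=-\frac2{l^2}-\frac b{r^3},\qquad
R_{\mu\nu}R^{\mu\nu}=\frac{12}{l^4}+\frac{3b^2}{2r^6}. \tag{12}
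$$

Condition (b) is therefore $b\ne0$.

We now solve the five components of (6). The equation $Z_{00}=0$ gives $u=u_0+hr$, with $u_0$ and $h$ independent of $r$. The equation $Z_{02}=0$ gives $\partial_xu_0=\nu h$, so that $e_2u=Dh$. The equation $Z_{01}=Z_{22}$ reads

$$
\frac{3b}{2r^3}(u_0+hr)(u_0-1+hr)=\frac{3bh}{2r^2}+\frac{hm-D^2h-\partial_vu_0}{r}. \tag{13}
$$

Its $r^{-3}$ and $r^{-2}$ terms give $u_0(u_0-1)=h(u_0-1)=0$. Since $u\neq0$, this forces $u_0=1$. Condition (c) then gives $h>0$, and hence $\nu=0$. The $r^{-1}$ term gives

$$
m=\tfrac32bh+h^{-1}D^2h. \tag{14}
$$

With $q\equiv2(h_v-\Theta h)$, the next component is built from

$$
R_{12}=-\frac{Dm}{2r^2}-\frac{Db}{r^3},\qquad
u_{;12}=\frac{Dq}{2}-\frac{hDm}{2r}-\frac{hDb}{2r^2}. \tag{15}
$$

Thus $Z_{12}=0$ is equivalent to $Db=0$ together with $Dq=-h^2Dm$. Under $v=\phi(\tilde v)$, $r=\tilde r/\phi_{\tilde v}$, the function $b$ is multiplied by $\phi_{\tilde v}^3$. We use this freedom to make $b$ constant.

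For the scalar equation we have

$$
\Box u=\frac{3hr}{l^2}+\frac{3q}2-\frac{3bh^2}{2r},\qquad
(\nabla u)^2=\frac{h^2r^2}{l^2}+qhr+(Dh)^2-mh^2-\frac{bh^2}r .
$$

All the $r$ dependence cancels in (5), which becomes

$$
q=\mu-\tfrac12bh^3+(Dh)^2-hD^2h. \tag{16}
$$

The condition $Dq=-h^2Dm$ follows identically from (14) and (16).

Only $Z_{11}$ is left. Because all other components vanish, the conservation of $u^{-2}Z_{\mu\nu}$ reduces to $\partial_r(ru^{-2}Z_{11})=0$. The quantity $ru^{-2}Z_{11}$ is rational in $r$, so we may evaluate it at $r\to0$, where

$$
R_{11}=\frac{3b\Theta-D^2m}{2r^2}+O(r^{-1}),\qquad
u_{;11}=\frac{Dm\,Dh-3bh_v}{2r}+O(1).
$$

Hence $Z_{11}=0$ if and only if

$$
\partial_v(ah)=\partial_xJ,\qquad J\equiv\frac{hDm}{3b}. \tag{17}
$$

This conservation law defines a coordinate $y$ by $dy=ah\,dx+J\,dv$. In the coordinates $(v,y)$ we have $D=h\partial_y$ and $J=-q_y/3b$. Equation (17) and the definition of $q$ become

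$$
2\Theta=J_y-\frac q{2h},\qquad
\partial_vh\big|_y=\frac q4-\frac{h^3}{6b}\left(\frac{q_y}{h^2}\right)_y. \tag{18}
$$

Every step is reversible. Given $h(v,y)$, one takes for $x$ a first integral of $dy=J\,dv$ and sets $a=y_x/h$.

Setting $v=-t$, we arrive at the solution

$$
ds^2=-F\,dt^2-2\,dt\,dr+\frac{r^2}{h^2}(dy+J\,dt)^2,\qquad
\Psi^2=\frac{8}{\kappa(1+hr)}, \tag{19}
$$

where

$$
\begin{gathered}
F=\frac{r^2}{l^2}+\left(\frac q{2h}-J_y\right)r-m-\frac br,\\
m=\tfrac32bh+\tfrac12(h^2)_{yy},\qquad q=\mu-h^3\left(h_{yy}+\tfrac12b\right),\qquad J=-\frac{q_y}{3b},
\end{gathered} \tag{20}
$$

and $h(t,y)$ obeys

$$
h_t=\frac b8h^3-\frac\mu4-\frac{h^3}{12b}\,(h^2)_{yyyy}. \tag{21}
$$

*For every constant $b\ne0$, each positive solution of (21) gives an exact solution (19) of the field equations. Every solution with properties (a)–(c) is locally of this form.*

The fields are smooth for $r>0$, and the curvature approaches that of anti-de Sitter space as $r\to\infty$. By (12) there is a curvature singularity at $r=0$, where $\Psi$ stays finite.

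From now on $\mu>0$, $b>0$ and $y$ is periodic. The scaling $(t,r,h,y,b)\to(ct,r/c,ch,c^2y,b/c^3)$ leaves the solution unchanged. We use it to write

$$
b=2\mu B^3,\qquad y=\theta/B,\qquad h=H/B,\qquad \theta\sim\theta+2\pi .
$$

Then $H=1$ is the black hole (2), and $H=H(t)$ gives the time-dependent solutions of [5,6]. The general solution is specified by $B$ and an arbitrary positive function $H(0,\theta)$.

## III. Evolution

Let the data have period $2\pi/n$ in $\theta$, where $n=1$ means no restriction. Put $z=\sqrt\mu B\theta$, $\tau=\mu Bt/4$ and $m_0=3\mu B^2$. Then $z$ lies on a circle of length $P$, whose lowest wave number $\omega=2\pi/P$ satisfies $\omega^2=3n^2/m_0$. Primes on functions of $(\tau,z)$ denote $\partial_z$, dots denote $\partial_\tau$, and $\langle\cdot\rangle$ is the mean over the circle.

Equation (21) takes the parameter-free form

$$
\dot H=H^3-1-\tfrac16H^3(H^2)''''=-Q+\tfrac13H^3\left(H^{-2}Q'\right)', \tag{22}
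$$

where $Q=q/\mu=1-H^3(1+H'')$. For $W=H^2$ it reads

$$
\dot W=-\tfrac13W^2W''''+\Phi(W),\qquad \Phi(W)=2W^2-2W^{1/2}. \tag{23}
$$

The first term on the right is the Calabi flow of the torus metric $dz^2/W+W\,d\varphi^2$.

Equation (23) is quasilinear and strictly parabolic while $W>0$. By standard theory [16, Ch. 8], smooth positive data determine a unique smooth solution on a maximal interval $[0,\tau_*)$, depending continuously on the data. The solution continues as long as $W$ stays away from zero and is bounded with its derivatives.

Two functionals control the flow:

$$
X=\langle H^{-2}\rangle,\qquad E=\left\langle\tfrac12H'^2-H-\tfrac12H^{-2}\right\rangle. \tag{24}
$$

The first form of (22) and Jensen's inequality give

$$
\dot X=2\langle H^{-3}\rangle-2\ \ge\ 2(X^{3/2}-1). \tag{25}
$$

The variational derivative of $E$ is $Q/H^3$, so the second form gives

$$
\dot E=-\langle H^{-3}Q^2\rangle-\tfrac13\langle H^{-2}Q'^2\rangle\le0. \tag{26}
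$$

In particular, the equilibria are exactly the solutions of $Q=0$.

**Absence of symmetry.** A Killing vector $\xi$ that preserves $\Psi$ preserves $r$, by (12), and therefore $H$. It also preserves the direction of $\partial_r$, which is one of the two null directions orthogonal to the simple eigenvector of the Ricci tensor. Hence it preserves $dt$, and $\xi=c\,\partial_t+\xi^\theta\partial_\theta$ with $c$ constant. Its flow maps the circles of constant $t$ and $r$ isometrically to one another and preserves $H$, so it acts on $\theta$ by rigid rotations.

If $Q\not\equiv0$ at some instant, (26) forces $c=0$. If also $H'\not\equiv0$ there, then $\xi$ vanishes near that instant, and so everywhere. *A solution that at some instant is neither constant in $\theta$ nor an equilibrium has no continuous symmetry.*

**Estimates.** Let $d_j$ be the $L^2$ norm of $\partial_z^jW$, and let $W_+$ and $W_-$ be the maximum and minimum of $W$. Integration by parts gives

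$$
\tfrac12\partial_\tau d_2^2\le-\tfrac13W_-^2d_4^2+\|\Phi_W(W)\|_\infty\,d_1d_3 . \tag{27}
$$

If $1/W_-$ and $\|W'\|_\infty$ are bounded, then for $j\ge2$

$$
\tfrac12\partial_\tau d_j^2\le-\tfrac13W_-^2d_{j+2}^2+\Phi_W(W_+)\,d_j^2+C(1+W_+)\|W'\|_\infty\,d_{j+1}d_{j+2}, \tag{28}
$$

with $C$ independent of $W_+$.

To obtain (28), write the fourth-order contribution as $-\frac13\int\partial^{j+2}W\,\partial^{j-2}(W^2W'''')$. Keeping the highest derivative in this term and in $\partial^j\Phi(W)$ gives the first two terms of (28), since $\Phi_W$ is increasing. Every other term contains a product of $p\ge2$ derivatives of $V=W'$. These are bounded by the Gagliardo–Nirenberg inequality

$$
\|\partial^{i_1}V\cdots\partial^{i_p}V\|_2\le C\|V\|_\infty^{p-1}\|\partial^{i_1+\dots+i_p}V\|_2 ,
$$

by Poincaré's inequality, and by the boundedness of the second and higher derivatives of $\Phi$ away from $W=0$.

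Suppose that $H$ stays between two positive constants. Interpolation between $d_0$ and $d_4$ turns (27) into $\partial_\tau d_2^2\le C-c\,d_2^2$ with $c>0$. This bounds $\|W'\|_\infty$, and (28) then bounds every $d_j$ in the same way. *Two-sided bounds on $H$ therefore imply $\tau_*=\infty$ and uniform bounds on all derivatives.*

Such bounds will come from

$$
\langle H'^2\rangle\le2E(0)+X+2\langle H\rangle,\qquad
\max H-\min H\le P\langle H'^2\rangle^{1/2}, \tag{29}
$$

the first of which follows from (26). We also use an argument from the theory of thin films [17]. If $\epsilon=H(z_0)$ is the minimum and $\langle H'^2\rangle\le C_1$, then $H^2\le2\epsilon^2+2PC_1|z-z_0|$. Hence

$$
X\ge\frac1{2P^2C_1}\ln\left(1+\frac{P^2C_1}{2\epsilon^2}\right),
$$

so upper bounds on $X$ and $\langle H'^2\rangle$ keep $H$ away from zero.

**The three fates.** Fix $K>\max\{0,2E(0)+1\}$. Choose $A\ge4$ such that $P\sqrt{K+2\eta}\le\eta/2$ for all $\eta\ge A$. At any instant with $X\le1$, (29) gives

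$$
|H-\langle H\rangle|\le P\sqrt{K+2\langle H\rangle},\qquad\text{so}\qquad
H\ge\tfrac12\langle H\rangle\ \text{ if }\ \langle H\rangle\ge A. \tag{30}
$$

Suppose first that $X<A^{-2}$ at some instant. Then $\langle H\rangle\ge X^{-1/2}>A$, so $H\ge2$ and $\dot X\le-7/4$. These inequalities persist, and $X>0$ forces $\tau_*<\infty$. Since $H\geq2$, the function $H$ must be unbounded. By (30), $\langle H\rangle$ is unbounded too. As $X\le4\langle H\rangle^{-2}$ and $X$ decreases, $X\to0$. Then $\langle H\rangle\to\infty$, $H/\langle H\rangle\to1$ uniformly, and $\dot X\to-2$.

Suppose next that $X>1$ at some instant. By (25), $X$ increases from then on and $\tau_*<\infty$. Also $\min H<1$, so $\langle H\rangle\le1+P\langle H'^2\rangle^{1/2}$. If $X$ were bounded, (29) would bound $\langle H'^2\rangle$ and $\max H$, and $H$ would stay away from zero. This contradicts $\tau_*<\infty$, so $X\to\infty$.

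In the remaining case $A^{-2}\le X\le1$ at all times. Then $\langle H\rangle\le2A$, since otherwise (30) would give $H>A$ and $X<A^{-2}$. Thus $H$ and $\langle H'^2\rangle$ are bounded, $H$ stays away from zero, and $\tau_*=\infty$. The right side of (26) is integrable in time and has a bounded derivative, so $Q\to0$.

We conclude that *every smooth positive initial function has exactly one of the following fates:*

- **(i)** *$\tau_*<\infty$, and $H\sqrt{2(\tau_*-\tau)}\to1$ uniformly.*
- **(ii)** *$\tau_*<\infty$, and $\min H\to0$, so that the supremum of $\kappa\Psi^2$ on each circle of fixed $r$ tends to the critical value 8.*
- **(iii)** *$\tau_*=\infty$, $X\le1$ at all times, the orbit is precompact among smooth positive functions, and all its limit points are equilibria.*

Fates (i) and (ii) are each detected by a strict inequality at a finite time, and the same $K$ serves for nearby data. They therefore occupy disjoint open sets of data.

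Now take any smooth periodic function $f$ and the data $f+c$, with $c>-\min f$. As $c\to-\min f$ we have $X(0)\to\infty$, which gives (ii). As $c\to\infty$ we have $X(0)\to0$ while $E(0)\le\frac12\langle f'^2\rangle$, which gives (i). An interval is not the union of two disjoint nonempty open sets. Hence *for every profile $f$ there is a constant $c$ such that $f+c$ has fate (iii).*

**The final state.** An equilibrium satisfies $H''=H^{-3}-1$, from which $W'''=-6H'$. Therefore

$$
\langle W'''^2\rangle=36\langle H'^2\rangle,\qquad \langle W''^2\rangle=-\langle W'W'''\rangle=12\langle HH'^2\rangle .
$$

Wirtinger's inequality gives $\omega^2\langle HH'^2\rangle\le3\langle H'^2\rangle$. On the other hand,

$$
0=\langle H'^2H''\rangle=\langle H'^2(H^{-3}-1)\rangle ,
$$

and $H^{-3}-1>-3(H-1)$ for $H\ne1$. A nonconstant equilibrium thus has $\langle HH'^2\rangle>\langle H'^2\rangle$, which requires $\omega^2<3$. So for $m_0\le n^2$ the only equilibrium is $H=1$, and every solution with fate (iii) converges to it.

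If $m_0<n^2$, the convergence is exponential. Indeed $W_\pm\to1$, $\|W'\|_\infty\to0$ and $\Phi_W(1)=3$, so (28) gives $d_j=O(e^{-\delta\tau})$ for every $0<\delta<\omega^4/3-3$. By (25), the bounded nonnegative function $Y=1-X$ then obeys $\dot Y\ge2Y-Ce^{-\delta\tau}$. Integrating $\partial_\tau(e^{-2\tau}Y)$ from $\tau$ to infinity gives $Y=O(e^{-\delta\tau})$. Time derivatives are controlled through (22).

Thus, *for $m_0<n^2$, every solution with fate (iii) tends to the static black hole (2), and $H-1$ and all its derivatives are $O(e^{-\gamma t})$ for every*

$$
\gamma<\gamma_*=\frac{3\mu B}{4}\left(\frac{n^4}{m_0^2}-1\right). \tag{31}
$$

**Evaporation and collapse.** In fate (i), put $s=\tau_*-\tau$, so that $W_\pm\sim1/2s$. Near $\tau_*$ the first term of (27) dominates, so $d_2$ and $\|W'\|_\infty$ are bounded. Then (28) gives $\partial_\tau d_j^2\le-c\,s^{-2}d_j^2$, and the angular derivatives of $W$ vanish faster than any power of $s$. Up to terms of that kind, $\dot X=2(X^{3/2}-1)$.

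Let $\bar H(\tau)$ be the circular solution with the same $\tau_*$. Gronwall's inequality, applied to $X-\bar H^{-2}$ backwards from $\tau_*$, shows that $H-\bar H$ vanishes to infinite order there. By (22), so do its derivatives.

In the coordinates $\tilde r=r/\bar H$, $d\tilde t=\bar H\,dt$, with $\tilde t=0$ at $\tau_*$, the circular solution has angular part $\tilde r^2d\theta^2$ and

$$
\tilde F=\frac{\tilde r^2}{l^2}-\frac{3\mu B^2}{\bar H}-\frac{2\mu B^3}{\bar H^3\tilde r},\qquad
\Psi^2=\frac{8B}{\kappa(B+\bar H^2\tilde r)},\qquad \frac1{\bar H}\sim\frac{\mu B}4|\tilde t| . \tag{32}
$$

It joins the massless BTZ geometry at $\tilde t=0$ with no thin shell [6]. For $\tilde r>0$ our solution agrees with it to all orders on that surface, so it admits the same junction. *In fate (i) the hole and its scalar field are radiated away completely.*

Now take $n=1$ and $N^2<m_0<(N+1)^2$ for an integer $N\geq1$. The linearization of (23) at $W=1$ has eigenvalues $3(1-j^4/m_0^2)$, $j\in\mathbb Z$. None vanishes, and $2N+1$ are positive. By the unstable manifold theorem [16, Sec. 9.1], the solutions that stay near $W=1$ for $\tau\le0$ form a manifold of dimension $2N+1$ and converge to $W=1$ as $\tau\to-\infty$.

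This manifold contains the circular orbit with $H>1$, which has fate (i). Since that fate is open, an open subset of the manifold shares it. Reversing time, we obtain *a $(2N+1)$-parameter family of solutions that start from the massless BTZ geometry at a finite advanced time and settle down to the black hole (2).* Apart from one curve, which is the circular collapse of [5,6], they have no continuous symmetry.

## IV. Thermodynamics

Consider a solution with fate (iii) and $m_0<n^2$. We first show that it has an event horizon, following the method of [11].

Let $r_+$ be the positive zero of $F_0$, let $T=\partial_rF_0(r_+)/4\pi$ be the temperature of (2), and let $dr_*=dr/F_0$. In the Kruskal coordinates

$$
U=-e^{-2\pi Tt},\qquad V=e^{2\pi T(t+2r_*)},
$$

the static solution is smooth across $U=0$, and $r$ is a smooth function of $UV$.

The difference between (19) and (2) involves only $dt^2$, $dt\,d\theta$ and $d\theta^2$. Its coefficients are smooth in $r$, and they and their $(t,\theta)$ derivatives are $O(|U|^{\gamma/2\pi T})$. Since $dt=-dU/2\pi TU$, the derivatives of order $p$ of its Kruskal components are $O(|U|^{\gamma/2\pi T-2-p})$ on compact sets. The same bound holds for the difference of the scalar fields. Attaching the static solution in $U\ge0$ therefore gives fields of class $C^p$ whenever

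$$
\gamma_*>2\pi T\,(p+2). \tag{33}
$$

For $p\ge2$ the field equations hold classically everywhere.

The function $U$ cannot decrease along future causal curves, and every point with $U<0$ is joined to $r=\infty$ by an outgoing ray. Hence $U=0$ is the event horizon of that asymptotic region. For any $B$ and $p$, condition (33) holds once $n$ is large enough, and the profile $f$ is still an arbitrary function of period $2\pi/n$. Thus *every static black hole (2) is the end state of an infinite-dimensional family of exact solutions with a $C^p$ event horizon.*

The final state can be read off at any earlier time. Let $S_{\mu\nu}$ be the traceless Ricci tensor. On any closed cross section of a surface of constant $t$, the length element is $d\ell=r\,d\theta/H$. Equations (12) and (19) then give the conserved integral

$$
B=\frac1{2\pi}\oint\left(\frac8{\kappa\Psi^2}-1\right)\left(\frac{S_{\mu\nu}S^{\mu\nu}}{6\mu^2}\right)^{1/3}d\ell . \tag{34}
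$$

For the theory of [2], with $\lambda=0$ and $\kappa=8\pi$, we have $r_+=2B$. The final mass, temperature and entropy are then [2]

$$
M=\frac{3B^2}{8l^2},\qquad T=\frac{9B}{8\pi l^2},\qquad S=\frac{2\pi B}3 . \tag{35}
$$

Here $m_0=8M$, and (33) becomes $n^4>(3p+7)(8M)^2$. For example, data with no discrete symmetry give a $C^2$ horizon when $8M<1/\sqrt{13}$.

The entropy formula of [2] also extends to a bound valid at all times. On the static horizon, $\kappa\Psi^2=8/3$. On each surface of constant $t$ this value is attained on a single circle $\Sigma_t$, given by $r=2B/H$. The Wald entropy functional [18] of that circle is

$$
S(t)=\frac14\oint_{\Sigma_t}\left(1-\frac{\kappa\Psi^2}8\right)d\ell=\frac23\cdot\frac{{\rm length}(\Sigma_t)}4=S\,X(t). \tag{36}
$$

By Sec. III, *every solution that exists for all retarded time satisfies $S(t)\le S$, and any solution that violates this bound at one instant has fate (ii).* For a global solution, equality at some instant forces $H\equiv1$ there. Otherwise Jensen's inequality in (25) would be strict, and $X$ would exceed 1.

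## V. Concluding remarks

The arbitrary function in (19) is not conserved hair. In the solutions of Sec. IV it is radiated away, and only the integral (34) survives.

These spacetimes are open systems. Let $\varrho$ be a Fefferman–Graham coordinate, and write $u^{-1/2}=\alpha\varrho^{1/2}+\beta\varrho^{3/2}+\cdots$. Then $l^2(\nabla u)^2/u^2=1+4\beta/(\alpha^3u)+\cdots$, and the expression for $(\nabla u)^2$ in Sec. II gives

$$
\beta/\alpha^3=-\tfrac12+\tfrac14l^2q .
$$

The boundary conditions of [3] hold this ratio fixed, and (2) has the value $-\frac12$. The dissipation in (26) measures the departure from that value. Our convergence result is therefore not a stability statement for reflecting boundary conditions. It also requires one tuning, because $H=1$ has a growing circular mode. A circular instability of the static hole was already found by Martínez [19].

Since $u>1$ for $r>0$, the rescaling $g_{\mu\nu}\to(1-u^{-1})^2g_{\mu\nu}$ is regular there. All the solutions therefore carry over to Einstein gravity with a minimally coupled scalar field and the potential of [3].

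Three questions remain open here. We have not shown that the tuned constant $c$ is unique for a given profile. For $m_0>n^2$ we have not determined which equilibrium is selected. Finally, (33) is a sufficient condition on the differentiability of the horizon, and we have not shown that it is optimal.
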